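\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ham}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Nonintegrability of Classical Spin Lattices and\\ the Uniqueness of the Ishimori Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The undamped Landau-Lifshitz equation on a lattice has long been believed to be nonintegrable. We prove this in the sense of local conservation laws, and for a much wider class of systems. A lattice of classical spins with any nondegenerate real analytic nearest neighbour interaction has no local conserved quantity reaching beyond nearest neighbours. For the anisotropic Heisenberg lattice we find all local conserved quantities, for arbitrary exchange constants, onsite anisotropy and magnetic field, apart from a trivially solvable Ising case. Both results hold in every dimension, and the conserved densities need be neither polynomial nor translation invariant. Among isotropic chains whose interaction may be singular at antiparallel spins, only the Ishimori chain has a higher local conservation law.

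\medskip
\noindent\textbf{Keywords:} Landau-Lifshitz equation, Spin lattices, Integrability, Conservation laws
\end{abstract}

\section{Introduction}

In the classical description of a magnet, each atomic moment is a unit vector precessing in the field of its neighbours. Without damping this gives a Hamiltonian lattice system, whose long wavelength limit is the Landau-Lifshitz equation. In one dimension the isotropic continuum equation is equivalent to the nonlinear Schr\"odinger equation (Lakshmanan, 1977) and has infinitely many local conservation laws. It is natural to ask whether any of the higher ones survive on the lattice.

The anisotropic Heisenberg chain has many exact solutions in elliptic functions (Roberts \& Thompson, 1988; Lakshmanan \& Saxena, 2008). In his overview of the Landau-Lifshitz-Gilbert equation, Lakshmanan (2011, Sec.4) nevertheless suggested that it may fail to be integrable for all values of the parameters. He also observed that no realistic spin chain is known to share the integrability of the logarithmic chain of Ishimori (1982). Nonintegrability of the Heisenberg chain is taken for granted in current work (Vanovac \emph{et al.} 2026). However, we know of no proof that excludes conservation laws of every range.

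For quantum spins such proofs exist. They begin with Shiraishi (2019), and cover symmetric spin-$\frac12$ chains (Sanatani \emph{et al.} 2024), higher dimensional lattices (Shiraishi \& Tasaki, 2024), the XYZ chain of general spin (Hokkyo, 2025) and isotropic chains (Shiraishi \& Sanatani, 2025). They do not settle the classical problem, where the observables of one spin form an infinite dimensional space and a conserved density need not have a conserved quantum counterpart. For classical lattices the closest work is the symmetry approach (Mikhailov \emph{et al.} 1987; Levi \& Yamilov, 1997; Yamilov, 2006), which gives necessary conditions for integrability and classifies equations of prescribed forms. Adler (2008) applied it to Volterra type lattices on a sphere, a class which does not contain the precession equations.

In this article we combine the first condition of the symmetry approach with the compactness of the sphere, and obtain three results.
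\begin{enumerate}
\item No nondegenerate analytic nearest neighbour interaction admits a local conserved quantity reaching beyond nearest neighbours (Theorem 1). This covers anisotropic, biquadratic and Dzyaloshinskii-Moriya exchange, with any analytic onsite terms and with disorder.
\item The local conserved quantities of the anisotropic Heisenberg lattice are the energy and the generators of its rotational symmetries, except in a trivial Ising case (Theorem 2).
\item If a singularity at antiparallel spins is allowed, the Ishimori chain is the only isotropic chain with a higher local conservation law (Theorem 3).
\end{enumerate}
The mechanism is easily seen for the isotropic Heisenberg chain. A higher conservation law would force $\sum_n\log|\vec S_n\cdot\vec S_{n+1}|$ to be conserved. Perpendicular neighbours would then stay perpendicular, and they do not.

The paper is organized as follows. In Sec.2 we define local conserved quantities and derive two necessary conditions. Sec.3 treats analytic interactions, Sec.4 the Heisenberg lattice and Sec.5 the isotropic chains. In Sec.6 the proofs of Theorems 1 and 2 are extended to higher dimensions. Sec.7 contains the conclusions.

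\section{Lattice of Spins and Local Conserved Quantities}

\subsection{Hamiltonian Structure}

Consider unit vectors $\vec S_n$, $n\in\mathbb Z^d$, with the formal Hamiltonian
\begin{equation}
\Ham=\sum_{\langle nm\rangle}h_{nm}(\vec S_n,\vec S_m). \label{ham}
\end{equation}
The sum runs over nearest neighbour bonds, and onsite terms are absorbed in the $h_{nm}$. With $\partial_n$ the gradient with respect to $\vec S_n$, the Poisson bracket and the equations of motion are
\begin{equation}
\{F,G\}=\sum_n\vec S_n\cdot(\partial_nF\times\partial_nG),\qquad
\dot{\vec S}_n=\{\vec S_n,\Ham\}=-\vec S_n\times\partial_n\Ham .
\end{equation}
The mixed derivative $\partial_n\partial_mh_{nm}$ is a bilinear form on two tangent planes. Let $\delta_{nm}(\vec S_n,\vec S_m)$ be its determinant in positively oriented orthonormal bases. We call the interaction \emph{nondegenerate} if no $\delta_{nm}$ vanishes identically. For $d=1$ we write $h_n$ and $\delta_n$ for the bond $(n,n+1)$.

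\subsection{Local Conserved Quantities}

A family of functions $(F_n)$ is \emph{local} if $F_n$ depends only on the spins within a fixed distance of $n$. A \emph{local quantity} is a formal sum $Q=\sum_nQ_n$ of a local family of $C^\infty$ functions, which may depend on $n$ in any way. Each $\partial_mQ$ is a finite sum, and we regard $Q$ as zero when all of these vanish. We call $Q$ \emph{conserved} if $\sum_n\dot Q_n$ is zero in this sense. This includes every conservation law $\dot Q_n=j_n-j_{n+1}$ with a local current.

The \emph{range} of $Q$ is the largest lattice distance between sites $n\ne m$ with $\partial_n\partial_mQ\not\equiv0$, and is zero if there are no such sites. Thus a quantity of range zero is a sum of one-spin terms, and a quantity of range at most one is a sum of bond terms.

The definition also covers rings of $N$ spins. Suppose that a first integral is a sum of terms, each involving at most $(N-1)/2$ consecutive spins. Then $\partial_m\dot Q$ involves at most $N$ consecutive spins, so the periodic extension of $Q$ is conserved on the infinite chain.

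Below, \emph{generic} means outside a set of measure zero, and identities are understood to hold at generic points. By Fubini's theorem, a function which can be expressed through either of two sets of spins can be expressed through their intersection.

\subsection{Two Necessary Conditions}

Until Sec.6 the proofs are given for $d=1$. We use variables $u_j$, $j\in\mathbb Z$, such that $\dot u_j$ does not depend on $u_i$ for $i>j+1$. Put
\begin{equation}
a_j=\frac{\partial\dot u_j}{\partial u_{j+1}},\qquad b_j=\frac{\partial\dot u_j}{\partial u_j},
\end{equation}
and assume that $a_j$ is generically invertible. For a nondegenerate analytic interaction, $u_n$ can be any pair of functions of $\vec S_n$ which form local coordinates at generic points. If they are $S^z_n$ and the azimuth, then $\det a_n=\delta_n$. In the Ising case we shall use scalar variables instead.

Let $Q$ be conserved. By the Jacobi identity, the derivation $Y=\{\,\cdot\,,Q\}$ commutes with $d/dt$. Put $K_{ij}=\partial Y(u_i)/\partial u_j$. Let $k$ be the largest positive integer such that $K_{j,j+k}\not\equiv0$ for some $j$, and let $k=0$ if there is none. For two-component variables, $k$ is the range of $Q$.

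The next lemma is a matrix form of the first integrability condition of the symmetry approach (Levi \& Yamilov, 1997; Yamilov, 2006). The quantum proofs cited above start from the same two leading orders.

\begin{lemma}
(i) If $k\ge1$, then $K_{j,j+k}=M_ja_j\cdots a_{j+k-1}$, where $M$ is a nonzero local solution of
\begin{equation}
M_ja_j=a_jM_{j+1}. \label{first}
\end{equation}
(ii) If $k\ge2$, there is a local family $G$ such that
\begin{equation}
\dot M_j+[M_j,b_j]+kM_j\dot a_ja_j^{-1}=a_jG_{j+1}a_j^{-1}-G_j. \label{second}
\end{equation}
(iii) For scalar variables, every local solution of Eq.\eqref{first} is a constant. For two-component variables, $M_n$ depends only on $\vec S_n$, and its trace, determinant and rank are constants independent of $n$.
\end{lemma}

\begin{proof}
Let $L_{ij}=\partial\dot u_i/\partial u_j$. Differentiate $Y(\dot u_i)=\frac{d}{dt}Y(u_i)$ with respect to $u_j$. For $j\ge i+2$ we have $L_{ij}=0$, and so
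\begin{equation}
\dot K_{ij}=\sum_l(L_{il}K_{lj}-K_{il}L_{lj}). \label{lax}
\end{equation}
For $j=i+k+1$ this reads $K_{i,i+k}a_{i+k}=a_iK_{i+1,i+k+1}$, which is (i). For $j=i+k$ with $k\ge2$ it reads
\[
\dot K_{i,i+k}+K_{i,i+k}b_{i+k}-b_iK_{i,i+k}=a_iK_{i+1,i+k}-K_{i,i+k-1}a_{i+k-1}.
\]
Write $K_{i,i+k-1}=N_ia_i\cdots a_{i+k-2}$, and define $(\mathcal TF)_i=a_iF_{i+1}a_i^{-1}$. Multiplying on the right by $(a_i\cdots a_{i+k-1})^{-1}$ and using $\mathcal TM=M$, we get
\[
\dot M+\sum_{l=0}^{k-1}\mathcal T^l(M\dot aa^{-1})+\mathcal T^k(Mb)-bM=(\mathcal T-1)N .
\]
Each $\mathcal T^l-1$ is divisible by $\mathcal T-1$, and (ii) follows.

For (iii), the scalar case is immediate from $M_j=M_{j+1}$ and locality. In the two-component case, $M=\mathcal T^lM$ with $l$ large expresses $M_n$ through the spins at sites $\ge n$. Likewise $M=\mathcal T^{-l}M$ expresses it through the spins at sites $\le n$. Hence it depends only on $\vec S_n$. Finally, $M_n(\vec S_n)$ and $M_{n+1}(\vec S_{n+1})$ are conjugate and depend on different variables, so their invariants are constant.
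\end{proof}

For a scalar local family we write $e\simeq0$ if $e_n=g_{n+1}-g_n$ with $g$ local. Summing over a long interval shows that, for every site $m$,
\begin{equation}
e\simeq0\quad\Longrightarrow\quad
\sum_{n:\ e_n\text{ involves }\vec S_m}e_n\ \text{ is independent of }\vec S_m . \label{tel}
\end{equation}

\section{Spin Systems with Analytic Interactions}

Consider the Hamiltonian \eqref{ham} with each $h_{nm}$ real analytic on the product of the two spheres, for example a polynomial in the spin components.

\begin{theorem}
If the interaction is real analytic and nondegenerate, then every local conserved quantity has range at most one. This holds for every $d\ge1$.
\end{theorem}

We suppose that $k\ge2$ and exclude each possible form of $M$. We use the standard fact that the zero set of a nonzero analytic function on the sphere is a finite union of points and analytic arcs (Bierstone \& Milman, 1988).

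\subsection{Curves of Zeros}

Fix a site $m$ and write $(\vec w,\vec x,\vec y)=(\vec S_{m-1},\vec S_m,\vec S_{m+1})$. For fixed $\vec w$ and $\vec y$, define two analytic maps from the sphere to a plane,
\begin{equation}
F^-_{\vec w}(\vec x)=\partial_{\vec w}h_{m-1}(\vec w,\vec x),\qquad
F^+_{\vec y}(\vec x)=\partial_{\vec y}h_m(\vec x,\vec y).
\end{equation}
Their Jacobians are $\delta_{m-1}(\vec w,\vec x)$ and $\delta_m(\vec x,\vec y)$.

\begin{lemma}
Let $U_n$ be open subsets of the sphere of full measure. Let $\psi_n(\vec S_n,\vec S_{n+1})$ be analytic and generically nonzero on $U_n\times U_{n+1}$, and suppose that $\dot\psi/\psi\simeq0$.

(i) For generic $\vec y$, all the maps $F^-_{\vec w}$ are constant on every analytic arc in $U_m$ on which $\psi_m(\cdot,\vec y)$ vanishes.

(ii) For generic $\vec w$, all the maps $F^+_{\vec y}$ are constant on every analytic arc in $U_m$ on which $\psi_{m-1}(\vec w,\cdot)$ vanishes.
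\end{lemma}

\begin{proof}
By \eqref{tel}, the sum $\sum_{n=m-2}^{m+1}\dot\psi_n/\psi_n$ is independent of $\vec x$. Its two outer terms involve $\vec x$ only through $\dot{\vec w}$ and $\dot{\vec y}$, so they are analytic in $\vec x$ on the whole sphere. Hence, at generic values of the other spins, the expression
\begin{equation}
\dot{\vec w}\cdot\partial_{\vec w}\log|\psi_{m-1}|
+\dot{\vec x}\cdot\partial_{\vec x}\log|\psi_{m-1}\psi_m|
+\dot{\vec y}\cdot\partial_{\vec y}\log|\psi_m| \label{three}
\end{equation}
and its derivatives with respect to those spins are bounded functions of $\vec x$.

The spin $\vec S_{m+2}$ enters \eqref{three} only through $\dot{\vec y}$, with a Jacobian which is invertible and independent of $\vec x$. Differentiating with respect to $\vec S_{m+2}$ therefore shows that $\partial_{\vec y}\log|\psi_m|$ is bounded in $\vec x$. In the same way $\partial_{\vec w}\log|\psi_{m-1}|$ is bounded. So the middle term of \eqref{three} is bounded too.

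Let $\Gamma$ be an arc as in (i), and let $s$ be a local defining function for it. Near a generic point of $\Gamma$, the product $\psi_{m-1}\psi_m$ is $s^j$ times a nonvanishing function, with $j\ge1$. Boundedness forces $\dot s=0$ on $\Gamma$. This says that $h_{m-1}(\vec w,\vec x)+h_m(\vec x,\vec y)$ is constant as $\vec x$ moves along $\Gamma$. The statement holds for generic $\vec w$, and so for all $\vec w$ by continuity. Differentiating it with respect to $\vec w$ gives (i). Part (ii) is symmetric.
\end{proof}

\subsection{Invertible Leading Coefficient}

Suppose that $\det M\ne0$. Multiply Eq.\eqref{second} by $M_j^{-1}$ and take the trace. The first two terms on the left give zero, because $\det M$ is constant. By Eq.\eqref{first}, the right side becomes $\tr(M_{j+1}^{-1}G_{j+1})-\tr(M_j^{-1}G_j)$. Therefore
\begin{equation}
\dot\delta/\delta\simeq0, \label{logdet}
\end{equation}
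and Lemma 2 applies with $\psi=\delta$ and $U_n$ the whole sphere.

Fix a generic $\vec y$. The image of $F^+_{\vec y}$ is a compact subset of the plane with nonempty interior. Its boundary is thus infinite, and consists of critical values. It follows that the zero set of $\delta_m(\cdot,\vec y)$ contains an arc $\Gamma$ on which $F^+_{\vec y}$ is not constant.

By Lemma 2(i), every $F^-_{\vec w}$ is constant on $\Gamma$. Hence its Jacobian $\delta_{m-1}(\vec w,\cdot)$ vanishes on $\Gamma$. By Lemma 2(ii), $F^+_{\vec y}$ is then constant on $\Gamma$, which is a contradiction.

\subsection{Leading Coefficient of Rank One}

At each site take as coordinates $u_n=(q_n,p_n)$ the components of the map $F^-_{\vec w}$ of that site, for one fixed generic $\vec w$. They are analytic on the whole sphere. In these coordinates $a_{n-1}(\vec w,\cdot)$ is a constant matrix, so Eq.\eqref{first} shows that $M_n$ is constant. After a linear change of each pair, all the $M_n$ equal one matrix $M$, which commutes with every $a_n$. There are two possibilities:
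\begin{align}
M&=\begin{pmatrix}c&0\\0&0\end{pmatrix},\quad c\neq0,&
a_n&=\begin{pmatrix}\rho_n&0\\0&\rho'_n\end{pmatrix}, \label{idem}\\
M&=\begin{pmatrix}0&0\\1&0\end{pmatrix},&
a_n&=\rho_n\begin{pmatrix}1&0\\ \theta_n&1\end{pmatrix}. \label{nil}
\end{align}
Let $U_n=\{dq_n\ne0\}$. The differential of $\dot q_n$ with respect to $\vec S_{n+1}$ is $\rho_n\,dq_{n+1}$, so $\rho_n$ is analytic on $U_n\times U_{n+1}$.

Write $q,p$ for $q_m,p_m$, and fix a generic $\vec y$. The functions $f=\partial h_m/\partial q_{m+1}$ and $g=\partial h_m/\partial p_{m+1}$ are analytic in $\vec x$ on the whole sphere, and
\begin{equation}
a_m=\begin{pmatrix}\{q,f\}&\{q,g\}\\ \{p,f\}&\{p,g\}\end{pmatrix}
=\zeta\begin{pmatrix}f_p&g_p\\-f_q&-g_q\end{pmatrix},\qquad \zeta=\{q,p\}. \label{am}
\end{equation}
The regular level sets of $q$ are unions of circles, and $\{q,\cdot\}$ is differentiation along these circles.

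\subsubsection{Diagonalizable case}

In the case \eqref{idem}, the upper left entry of Eq.\eqref{second} gives $\dot\rho/\rho\simeq0$. The function $\rho_m=\{q,f\}$ vanishes at the maximum of $f$ on each regular level circle of $q$. Its zero set therefore contains an arc in $U_m$ on which $q$ is not constant. Since $q$ is a component of one of the maps $F^-_{\vec w}$, this contradicts Lemma 2(i).

\subsubsection{Nilpotent case}

In the case \eqref{nil}, the first row of Eq.\eqref{second} reads
\[
-b^{12}_n=G^{11}_{n+1}-\theta_nG^{12}_{n+1}-G^{11}_n,\qquad 0=G^{12}_{n+1}-G^{12}_n,
\]
where $b^{12}_n=\partial\dot q_n/\partial p_n$. Thus $G^{12}$ is a constant $\gamma$, and $b^{12}-\gamma\theta\simeq0$. By \eqref{tel},
\begin{equation}
b^{12}_{m-1}+b^{12}_m+b^{12}_{m+1}-\gamma(\theta_{m-1}+\theta_m)
\ \text{ is independent of }\vec x. \label{nilsum}
\end{equation}

We need a simple observation. Suppose that analytic functions $f_1,f_2$ on the sphere satisfy
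\[
df_1=\alpha\,dq,\qquad df_2=\beta\,dq+\alpha\,dp .
\]
The first equation shows that $\alpha$ is analytic on $U_m$, and the second then shows the same for $\beta$. Also $d\alpha\wedge dq=0$, so $\alpha$ is constant on each regular level circle of $q$.

By Eq.\eqref{nil}, this applies to $(f_1,f_2)=(\dot q_{m-1},\dot p_{m-1})$, regarded as functions of $\vec x$, with $\alpha=\rho_{m-1}$ and $\beta/\alpha=\theta_{m-1}$. By Eq.\eqref{am}, it also applies to $(f_1,f_2)=(-g,f)$, with $\alpha=\alpha_+:=\rho_m/\zeta$ and $\beta/\alpha=-\theta_m$.

Choose a regular level circle $\Sigma$ on which both functions $\alpha$ are nonzero and $\zeta\not\equiv0$. A generic circle has these properties. Then $\theta_{m-1}$ and $\theta_m$ are analytic for $\vec x$ near $\Sigma$ and the other spins near their generic values. The same is true of $b^{12}_{m\pm1}$, and hence of $b^{12}_m$ by \eqref{nilsum}. Consequently
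\[
\frac{\partial b_m^{12}}{\partial q_{m+1}}=\frac{\partial\rho_m}{\partial p}=\alpha_+\frac{\{q,\zeta\}}{\zeta}
\]
is bounded on $\Sigma$. But $\zeta=\{q,p\}$ vanishes at the maximum of $p$ on $\Sigma$, and its logarithmic derivative along $\Sigma$ is unbounded there. This contradiction completes the proof of Theorem 1 for $d=1$.

\section{Anisotropic Heisenberg Spin Lattice}

Next consider
\begin{equation}
\Ham=-\sum_{\langle nm\rangle}\vec S_n\cdot J\vec S_m-\sum_nV(\vec S_n),\qquad J=\operatorname{diag}(A,B,C)\ne0, \label{xyz}
\end{equation}
where $V$ is any real analytic function on the sphere. The chain (33)--(34) of Lakshmanan (2011) is the case $d=1$, $V=D(S^z)^2+\vec H\cdot\vec S$.

There is one trivial case, in which $J$ has rank one and $V$ is invariant under rotations about the exchange axis. The component of every spin along that axis is then constant, and every spin precesses uniformly.

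\begin{theorem}
Outside the trivial case, and for every $d\ge1$, the local conserved quantities of \eqref{xyz} are exactly
\begin{equation}
Q=c\,\Ham+\sum_n\bigl(\vec\alpha+(-1)^{n_1+\dots+n_d}\vec\beta\,\bigr)\cdot\vec S_n, \label{list}
\end{equation}
where $c$ is a constant and the constant vectors $\vec\alpha,\vec\beta$ satisfy
\begin{equation}
\{\vec\alpha\cdot\vec S,V\}=\{\vec\beta\cdot\vec S,V\}=0,\qquad (A-B)\alpha_3=(A+B)\beta_3=0, \label{cond}
\end{equation}
together with the cyclic permutations of the last two equations.
\end{theorem}

In particular, the isotropic lattice with $V=0$ conserves only the energy and the three components of the magnetization. If $|A|,|B|,|C|$ are distinct, only the energy is conserved.

\subsection{XYZ and XY Models}

Let $J$ have rank at least two, say $AB\ne0$. Then $\delta(\vec x,\vec y)=\vec x\cdot\operatorname{diag}(BC,CA,AB)\,\vec y$ is not identically zero. By Theorem 1, $Q$ is a sum of bond terms.

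\subsubsection{Bond terms}

Let $Q_b(\vec x,\vec y)$ be the term of the bond $b=(n,n+1)$. By Lemma 1(i), $K_{n,n+1}=M_na_n=a_nM_{n+1}$, with $M=0$ if $k=0$. For tangent vectors $\vec\xi$ at $\vec x$ and $\vec\eta$ at $\vec y$, this means
\[
\partial_{\vec x}\partial_{\vec y}Q_b(\vec\xi,\vec\eta)=-\vec\xi\cdot JM_{n+1}(\vec y)\vec\eta=-M_n^*(\vec x)\vec\xi\cdot J\vec\eta,
\]
where $M_n^*$ is the adjoint with respect to the area form. The first expression shows that $\partial_{\vec y}Q_b$ is affine in $\vec x$, and the second that $\partial_{\vec x}Q_b$ is affine in $\vec y$. After separating one-spin terms we may thus take $Q_b=-\vec x\cdot J_b\vec y$, with a constant matrix $J_b$. Moreover $J_b\vec\eta=JM_{n+1}\vec\eta$ and $J_b^T\vec\xi=JM_n^*\vec\xi$.

If $C\ne0$, then $J^{-1}J_b$ preserves generic planes through the origin, and so $J_b=c_bJ$.

If $C=0$, the third row and column of $J_b$ vanish. Average $\dot Q$ over independent rotations of $\vec x$ and $\vec y$ by $\pi$ about the third axis. Among the terms containing both spins, all are odd in one of them except
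\[
\{\vec x\cdot J_b\vec y,\ \vec x\cdot J\vec y\}=x_3\,(J_b\vec y\times J\vec y)_3+y_3\,(J_b^T\vec x\times J\vec x)_3 .
\]
This must therefore be a sum of one-spin functions. Its part odd in $x_3$ shows that $(J_b\vec y\times J\vec y)_3$ is constant, and evaluation at the pole shows that it is zero. Hence $J_b=c_bJ$ in this case also.

Now let the bonds $b$ and $b'$ carry the spins $(\vec w,\vec x)$ and $(\vec x,\vec y)$. The only term of $\dot Q$ containing all three spins is $(c_b-c_{b'})\,\vec x\cdot(J\vec w\times J\vec y)$. It must vanish, so $c_b=c_{b'}$. After subtracting a multiple of $\Ham$, we are left with $Q=\sum_ng_n(\vec S_n)$.

\subsubsection{One-spin terms}

Let $\vec\xi_n$ be the Hamiltonian vector field of $g_n$. For each bond $\langle nm\rangle$, conservation requires
\begin{equation}
\vec\xi_n(\vec x)\cdot J\vec y+\vec x\cdot J\vec\xi_m(\vec y) \label{point}
\end{equation}
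to be a sum of one-spin functions. Subtracting the same expression at $-\vec y$, we see that $J\vec\xi_n(\vec x)$ is affine in $\vec x$.

The first two components of $\vec\xi_n$ can thus be written as $Rx_\perp+e_0+x_3e$, where $x_\perp=(x_1,x_2)$. Tangency on the equator forces $e_0=0$ and $R^T=-R$. Tangency elsewhere then makes the third component equal to $-e\cdot x_\perp$. So $\vec\xi_n$ is a rotation, and $g_n=\vec\omega_n\cdot\vec S_n$ up to a constant.

Expression \eqref{point} is now bilinear, so it must vanish. This is equivalent to
\[
(A-B)(\vec\omega_n+\vec\omega_m)_3=(A+B)(\vec\omega_n-\vec\omega_m)_3=0
\]
and its cyclic permutations. Since at most one of $A,B,C$ is zero, each component of $\vec\omega_n$ is uniform or staggered. The remaining requirement is that $\{\vec\omega_n\cdot\vec S,V\}$ be constant. As it has zero mean, it must vanish. These conditions are also sufficient, and they are precisely \eqref{list} and \eqref{cond}.

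\subsection{Ising Case}

Let $A=B=0$. Write $z=S^z$, and let $\phi$ be the azimuth. The equations of motion are
\begin{equation}
\dot z_n=V_\phi(\vec S_n),\qquad \dot\phi_n=-V_z(\vec S_n)-C(z_{n-1}+z_{n+1}).
\end{equation}
Outside the trivial case, the analytic function $\mu=V_{\phi\phi}$ is not identically zero. Hence $z_n$ and $v_n=V_\phi(\vec S_n)$ are coordinates at generic points. Lemma 1 applies to the scalar variables $u_{2n}=z_n$, $u_{2n+1}=v_n$, with $a_{2n}=1$ and $a_{2n+1}=-C\mu_n$, where $\mu_n=\mu(\vec S_n)$.

If $k\ge2$, adding Eq.\eqref{second} for $j=2n$ and $j=2n+1$ gives $\dot\mu/\mu\simeq0$. So $\sum_{n=m-1}^{m+1}\dot\mu_n/\mu_n$ is independent of $\vec S_m$. Its outer terms are analytic in $\vec S_m$, and differentiation with respect to $z_{m+1}$ shows that $\mu_\phi/\mu$ is bounded on the sphere. But $\mu$ has zero mean on each circle of latitude, and hence vanishes somewhere on it. On a circle where $\mu\not\equiv0$ the ratio is unbounded, a contradiction.

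Thus $k\le1$. Since $M$ is constant, subtracting a multiple of $\Ham$ makes $k=0$. Then $\partial_n\partial_mQ=0$ for $m>n$, so $Q=\sum_ng_n(\vec S_n)$. Also
\[
0=\frac{\partial Y(z_n)}{\partial v_n}=-\frac{\partial_\phi^2g_n}{\mu_n}.
\]
Periodicity in $\phi$ gives $Y(z_n)=-\partial_\phi g_n=0$, and so $Y(v_n)=\frac{d}{dt}Y(z_n)=0$. Hence $Q=0$. In this case \eqref{cond} forces $\vec\alpha=\vec\beta=0$, so Theorem 2 is proved for $d=1$.

\section{Isotropic Spin Chains and the Ishimori Chain}

The Ishimori chain escapes Theorem 1 because its energy diverges at antiparallel neighbours. We now allow an arbitrary singularity there, and consider
\begin{equation}
\Ham=\sum_nW(s_n),\qquad s_n=\vec S_n\cdot\vec S_{n+1}. \label{iso}
\end{equation}
In this section, densities need only be smooth where no two neighbours are antiparallel.

\begin{theorem}
Let $W$ be nonconstant and real analytic on $(-1,1]$. The chain \eqref{iso} has a local conserved quantity of range at least two if and only if $W(s)=\kappa\log(1+s)+\mathrm{const}$.
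\end{theorem}

Put $T_n=\vec S_{n-1}\cdot(\vec S_n\times\vec S_{n+1})$. The Ishimori chain is known to conserve $\sum_nT_n/[(1+s_{n-1})(1+s_n)]$, which has range two (see Vanovac \emph{et al.} 2026, Eq.(29)). It remains to prove the converse.

Take bases tangent and normal to the great circle through two neighbouring spins. The mixed derivative of $W$ is then diagonal, with entries $\lambda$ and $W'$, where
\begin{equation}
\lambda=sW'-(1-s^2)W'',\qquad \delta=\lambda W'.
\end{equation}
The nonconstant solutions of $\lambda=0$ have $W'\propto(1-s^2)^{-1/2}$ and are singular at $s=1$. So $\delta\not\equiv0$, and Lemma 1 applies.

\subsection{Nonscalar Leading Coefficients}

Let $\mathcal A$ be the space of traceless local solutions of Eq.\eqref{first}, and suppose that it contains some $M\ne0$. Near any point we can write $M_n(\vec x)=a_n(\vec x,\vec y)M_{n+1}(\vec y)a_n(\vec x,\vec y)^{-1}$ with a fixed generic $\vec y$. So $M_n$ is an analytic, nowhere vanishing field of endomorphisms of the tangent planes.

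If $\det M\le0$, the kernel of $M_n-\sqrt{-\det M}$ would be a continuous line field on the sphere, which does not exist. The determinant is therefore positive definite on $\mathcal A$. On traceless $2\times2$ matrices it has signature $(+,-,-)$, so $\dim\mathcal A=1$.

The rotation group acts on $\mathcal A$, and must act trivially. Thus $M_n(\vec x)$ commutes with rotations about $\vec x$, and is a multiple of the rotation by $\pi/2$. By Eq.\eqref{first}, $a_n$ commutes or anticommutes with this rotation, so $\lambda=\pm W'$. The solutions are $W'\propto1/(1\pm s)$. The lower sign is singular at $s=1$, and the upper sign is the Ishimori chain.

\subsection{Scalar Leading Coefficients}

Now suppose that $\mathcal A=0$, so that every local solution of Eq.\eqref{first} is a constant scalar. We use $S^z$ and the azimuth as coordinates at every site. After a rescaling of $G$, Eq.\eqref{second} becomes
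\begin{equation}
\dot a_n=a_nG_{n+1}-G_na_n. \label{zc}
\end{equation}
By its construction, $G$ is smooth wherever the coordinates are regular and the $a_n$ are defined and invertible.

As before, Eq.\eqref{zc} implies \eqref{logdet}. Put $\ell=\log|\delta|$, and write $W'_n=W'(s_n)$, and so on. Since $\dot s_n=W'_{n-1}T_n-W'_{n+1}T_{n+1}$, the formal sum
\[
\sum_nT_n\,(\ell'_nW'_{n-1}-\ell'_{n-1}W'_n)
\]
is zero. Only its $n$th term contains both $\vec S_{n-1}$ and $\vec S_{n+1}$. The mixed derivative with respect to their azimuths about $\vec S_n$ reproduces this term, which must therefore vanish. Hence, for some constant $\alpha$,
\begin{equation}
\delta'=\alpha W'\delta . \label{ma}
\end{equation}
In particular $\delta$ has no zero on $(-1,1]$, and so $W'(1)^2=\delta(1)\ne0$.

The translate of $G$ by one site also solves Eq.\eqref{zc}. The difference of the two solutions satisfies Eq.\eqref{first}, so it is a constant $\gamma$. On configurations of period three we then have $G_4=G_1+3\gamma$, and $\tau=\tr(a_1a_2a_3)$ obeys
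\begin{equation}
\dot\tau=3\gamma\tau . \label{tau}
\end{equation}

To compute $\tau$, write $a_n=-(W'_nP_n+W''_nR_n)$, where $P_n\vec\eta=\vec S_n\times\vec\eta$ and $R_n\vec\eta=(\vec S_n\cdot\vec\eta)\,\vec S_n\times\vec S_{n+1}$. With $T=\vec S_1\cdot(\vec S_2\times\vec S_3)$, vector algebra gives
\begin{gather*}
\tr P_1P_2P_3=-T,\qquad \tr R_1P_2P_3=0,\\
\tr R_1R_2P_3=T(s_1s_2-s_3),\qquad \tr R_1R_2R_3=T^3 .
\end{gather*}
Thus $\tau=T\Phi$, where
\[
\Phi=W'_1W'_2W'_3-\sum_{\rm cyc}W''_1W''_2W'_3\,(s_1s_2-s_3)-W''_1W''_2W''_3\,T^2 .
\]
For nearly parallel spins, $\Phi$ is close to $W'(1)^3\ne0$. So Eq.\eqref{tau} gives $\dot T=0$ for nearly parallel coplanar triples, first where $G$ is smooth and then for all of them by continuity. On the other hand, the equations of motion give
\begin{equation}
\dot T=\sum_{\rm cyc}\chi(s_1)(s_3-s_2),\qquad \chi(s)=(1+s)W'(s).
\end{equation}

Take the coplanar triple with $s_j=\cos j\epsilon$, $j=1,2,3$, and $\epsilon$ small. The condition $\dot T=0$ says that the three points $(s_j,\chi(s_j))$ are collinear. By Rolle's theorem, $\chi''$ has a zero in $(\cos3\epsilon,\cos\epsilon)$. These zeros accumulate at $s=1$, so $\chi''\equiv0$. Therefore
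\[
W'=\frac{\kappa}{1+s}+\nu,\qquad
\delta=\Bigl(\frac{\kappa}{1+s}+\nu\Bigr)\Bigl(\frac{\kappa}{1+s}+\nu s\Bigr).
\]
Eq.\eqref{ma} is now an identity between rational functions. If $\nu\ne0$, the limit $s\to\infty$ gives $\alpha=0$, so that $\delta$ is constant. This is impossible, since $\delta\sim\nu^2s$. Hence $\nu=0$, and Theorem 3 is proved.

\section{Spin Lattices in Higher Dimensions}

We now prove Theorems 1 and 2 for $d\ge2$ by a reduction to lines of sites. Shiraishi and Tasaki (2024) used a reduction of this kind for quantum spins.

\subsection{Reduction to a Chain}

Fix an oriented coordinate axis. On each lattice line $\Lambda$ parallel to it, introduce the variables $u^\Lambda_j$ used for the chain, indexed by position along the axis. For $\Lambda'\ne\Lambda$, the velocity $\dot u^\Lambda_j$ can depend on $u_i^{\Lambda'}$ only if $i\le j$. Let $k$ now be the largest positive integer for which
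\[
K_j=\partial Y(u^\Lambda_j)/\partial u^{\Lambda'}_{j+k}
\]
is nonzero for some $j,\Lambda,\Lambda'$, and let $k=0$ if there is none. If $k\ge1$, the leading order of Eq.\eqref{lax} gives $K_ja^{\Lambda'}_{j+k}=a^\Lambda_jK_{j+1}$.

We claim that $K_j=0$ when $\Lambda\ne\Lambda'$. Freeze the spins off $\Lambda$ at generic values. Choose vectors with $\eta_j=a^{\Lambda'}_{j+k}\eta_{j+1}$, one of which can be prescribed freely. Then $\xi_j=K_j\eta_j$ is a local family on $\Lambda$ satisfying
\begin{equation}
\xi_j=a^\Lambda_j\xi_{j+1}. \label{xi}
\end{equation}

In the nondegenerate case, the argument of Lemma 1(iii) shows that $\xi_n$ depends only on $\vec S_n$. Fixing $\vec S_{n+1}$ in Eq.\eqref{xi} shows that each $\xi_n$ is an analytic vector field on the whole sphere. So $\xi_{n+1}$ has a zero, and placing $\vec S_{n+1}$ there gives $\xi_n\equiv0$.

In the Ising case, $\xi_{2n}=-C\mu(\vec S_n)\xi_{2n+2}$. Thus $\xi_{2n}$ can be expressed through the spins at sites $\ge n$, and also through those at sites $<n$. It is therefore constant, and it vanishes because $\mu$ is not constant. This proves the claim.

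The entries of order $k$ thus connect only variables on the same line. No transverse term then appears in the two equations used in the proof of Lemma 1, and that lemma holds on each line, with $M\neq0$ on at least one. When frozen, the spins off a line add only onsite terms to its Hamiltonian. These change neither the maps $F^\pm$, apart from constants, nor $a_n$, nor $\mu$. The contradictions of Sec.3 and Sec.4.2 therefore apply, and $k\le1$ for every oriented axis.

\subsection{Completion of the Proofs}

In the nondegenerate case, suppose that $\partial_n\partial_mQ\not\equiv0$ with $n\ne m$. Choose an oriented axis along which $m$ lies ahead of $n$. The coordinates differ by exactly $k=1$, and the claim places $n$ and $m$ on one line. They are thus nearest neighbours, which proves Theorem 1. Sec.4.1 uses only this fact, Lemma 1 on each line, and that the lattice is connected and bipartite. So it proves Theorem 2 when $J$ has rank at least two.

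In the Ising case, $\partial Y(z_n)/\partial v_n$ equals the constant $M$ of every line through $n$. It is therefore the same at all sites. Subtracting this multiple of $\Ham$ makes $k=0$ for all axes, and the last step of Sec.4.2 gives $Q=0$. This completes the proof of Theorem 2.

\section{Conclusions}

In the sense of local conservation laws, the anisotropic Heisenberg lattice is nonintegrable for all parameters outside the trivial Ising case, which confirms the suggestion of Lakshmanan (2011). The reason is not special to bilinear exchange. On a compact sphere the coupling between two neighbours must degenerate somewhere, and a higher conservation law cannot accommodate this degeneracy. A nondegenerate nearest neighbour chain with such a law must therefore have a nonanalytic interaction. Within the isotropic class of Theorem 3, Ishimori's logarithm is the only possibility.

Our results concern sums of densities of finite range. They do not exclude quasilocal conserved quantities, nor first integrals of a finite ring which involve all its spins at once. We have also not treated degenerate interactions other than the Ising exchange, or interactions beyond nearest neighbours. These problems remain for future work.

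\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Adler, V. E. 2008 Classification of integrable Volterra type lattices on the sphere. Isotropic case. \emph{J. Phys. A} \textbf{41}, 145201.
\item Bierstone, E. \& Milman, P. D. 1988 Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} \textbf{67}, 5--42.
\item Hokkyo, A. 2025 Rigorous test for quantum integrability and nonintegrability. arXiv:2501.18400.
\item Ishimori, Y. 1982 An integrable classical spin chain. \emph{J. Phys. Soc. Jpn} \textbf{51}, 3417--3418.
\item Lakshmanan, M. 1977 Continuum spin system as an exactly solvable dynamical system. \emph{Phys. Lett. A} \textbf{61}, 53--54.
\item Lakshmanan, M. 2011 The fascinating world of the Landau-Lifshitz-Gilbert equation: an overview. \emph{Phil. Trans. R. Soc. A} \textbf{369}, 1280--1300. Equation numbers refer to arXiv:1101.1005.
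\item Lakshmanan, M. \& Saxena, A. 2008 Dynamic and static excitations of a classical discrete anisotropic Heisenberg ferromagnetic spin chain. \emph{Physica D} \textbf{237}, 885--897.
\item Levi, D. \& Yamilov, R. 1997 Conditions for the existence of higher symmetries of evolutionary equations on the lattice. \emph{J. Math. Phys.} \textbf{38}, 6648--6674.
\item Mikhailov, A. V., Shabat, A. B. \& Yamilov, R. I. 1987 The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems. \emph{Russian Math. Surveys} \textbf{42}(4), 1--63.
\item Roberts, J. A. G. \& Thompson, C. J. 1988 Dynamics of the classical Heisenberg spin chain. \emph{J. Phys. A} \textbf{21}, 1769--1780.
\item Sanatani, M., Chiba, Y. \& Shiraishi, N. 2024 Complete classification of integrability and non-integrability for spin-1/2 chain with symmetric nearest-neighbor interaction. arXiv:2411.02162.
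\item Shiraishi, N. 2019 Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field. \emph{Europhys. Lett.} \textbf{128}, 17002.
\item Shiraishi, N. \& Sanatani, M. 2025 Dichotomy theorem separating complete integrability and non-integrability of isotropic spin chains. arXiv:2504.14315.
\item Shiraishi, N. \& Tasaki, H. 2024 The $S=\frac12$ XY and XYZ models on the two or higher dimensional hypercubic lattice do not possess nontrivial local conserved quantities. arXiv:2412.18504.
\item Vanovac, S., McCarthy, C., Surace, F. M. \& Motrunich, O. I. 2026 Weak integrability breaking perturbations in classical integrable models on the lattice. arXiv:2603.11712.
\item Yamilov, R. 2006 Symmetries as integrability criteria for differential difference equations. \emph{J. Phys. A} \textbf{39}, R541--R623.
\end{list}

\end{document}
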